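\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\setlist[enumerate]{label={\upshape(\roman*)}}
\newcommand{\BQ}{\mathbb{Q}}\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}\newcommand{\FH}{\mathfrak{H}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\coh}{\mathrm{coh}}\newcommand{\homo}{\mathrm{hom}}
\newcommand{\gsm}{\mathrm{gsm}}\newcommand{\sgsm}{\mathrm{sgsm}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\NS}{NS}
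\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\LAlb}{LAlb}
\DeclareMathOperator{\Ima}{Im}

\title{Albanese functors and smooth generators for relative motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We answer two questions of Pepin Lehalleur on the dimension filtration of rational motives over a base $S$. First, the motive of a smooth projective $S$-scheme has an Albanese $1$-motive exactly when the Picard number of its fibres is a constructible function. Consequently, for $S$ of finite type over a field or over $\BZ$, the derived Albanese functor exists if and only if $\dim S=0$. Second, for every $n\geq1$ there is an $n$-motive over a smooth projective curve which is built from smooth proper families, but not from those of relative dimension at most $n$.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

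Let $\DA(S)$ be the triangulated category of motives with rational coefficients over a scheme $S$. Motives of smooth $S$-schemes generate the subcategory $\DA_\homo(S)$ of homological motives, and those of relative dimension at most $n$ generate the subcategory $\DA_n(S)$ of $n$-motives. Over a field $k$, this filtration has the following features.
\begin{itemize}
\item The compact objects of $\DA_1(k)$ carry a motivic $t$-structure \cite{Org}.
\item Every homological motive has a universal map to a $1$-motive. This defines the derived Albanese functor $\LAlb$, whose dual is a Picard functor \cite{BVK,ABV}.
\item Smooth projective varieties of dimension at most $n$ suffice to generate $\DA_n(k)$.
\end{itemize}

Much of the interest in the filtration comes from its role as a testing ground for the following conjecture.

\begin{conj}\label{conj}
Let $\ell$ be invertible on $S$. The $\ell$-adic realisation is conservative on compact objects of $\DA(S)$, and these carry a $t$-structure for which it is $t$-exact.
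\end{conj}

The case of $1$-motives was taken up in \cite{PL}.

\begin{theo}[Pepin Lehalleur \cite{PL,PL2}; see also Vaish \cite{Vaish}]
Let $S$ be of finite type over a field or over $\BZ$.
\begin{enumerate}
\item The analogue of Conjecture~\ref{conj} holds for $\DA_1(S)$.
\item The inclusion of cohomological $1$-motives into cohomological motives has a right adjoint $\omega^1$, the motivic Picard functor, which preserves compact objects.
\end{enumerate}
\end{theo}

For $\DA_n(S)$ with $n\geq 2$ the conjecture is open, although one of its predictions, Bloch's conjecture for surfaces with $p_g=0$, has a recently announced proof \cite{OAI}. We prove no new case of Conjecture~\ref{conj}. Our results are more limited in scope: they decide whether the two remaining features of the field case survive over a base. Both questions were raised in \cite{PL}, and in both the answer is negative.

The first question, from the introduction of \cite{PL}, is whether $\LAlb$ exists over $S$. Call a morphism from a homological motive $M$ to a $1$-motive an \emph{Albanese map} if every morphism from $M$ to a $1$-motive factors uniquely through it.

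\begin{theo}[\ref{cor:fibrewise}, \ref{theo:picard}, \ref{theo:adjoints}]\label{theo:A}
Let $S$ be excellent and admit resolution of singularities by alterations.
\begin{enumerate}
\item A morphism from a compact homological motive to a compact $1$-motive is an Albanese map if and only if its restriction to every point of $S$ is one.
\item For $X\to S$ smooth projective, $M_S(X)$ has an Albanese map if and only if the geometric Picard number of the fibres is a constructible function on $S$.
\item For $S$ of finite type over a field or over $\BZ$, the inclusion $\DA_1(S)\subset\DA_\homo(S)$ has a left adjoint if and only if $\dim S=0$.
\item The inclusion $\DA_0(S)\subset\DA_\homo(S)$ always has a left adjoint, which preserves compact objects.
\end{enumerate}
\end{theo}

The main point is (i). The functor $\omega^1$ need not commute with restriction to points, and this allows it to ignore jumps of the N\'eron--Severi group. A left adjoint turns out to have no such freedom. For $n\geq2$, Ayoub and Barbieri-Viale had shown that $\DA_n(k)\subset\DA_\homo(k)$ can fail to have a left adjoint over a field \cite[\S 2.5]{ABV}. Our passage from points to the whole base is in the spirit of \cite{AZ} and of the punctual gluing of \cite{Vaish}.

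The second question is \cite[Remarks 1.4 and 2.20]{PL}. A compact $n$-motive is \emph{geometrically smooth} if it is built from motives of smooth proper $S$-schemes. It is \emph{strongly geometrically smooth} if these schemes can be taken of relative dimension at most $n$. This gives subcategories $\DA_n^\sgsm(S)\subset\DA_n^\gsm(S)$, which coincide over a field.

\begin{theo}[\ref{lem:exist}, \ref{theo:sgsm}]\label{theo:B}
For arbitrarily large $g$, there are a smooth projective complex curve $B$ and an abelian scheme $A\to B$ of relative dimension $g$ with the following properties.
\begin{enumerate}
\item The $1$-motive $\Sigma^\infty A_\BQ$ lies in $\DA_n^\sgsm(B)$ if and only if $n\geq g$.
\item We have $\DA_n^\sgsm(B)\neq\DA_n^\gsm(B)$ for all $1\leq n<g$.
\end{enumerate}
\end{theo}

The examples are Kuga families over compact Shimura curves, of the kind constructed by Mumford \cite{Mum} and studied by Viehweg and Zuo \cite{VZ04}. The functor $\omega^1$ reduces the theorem to a statement about morphisms from smooth proper $B$-schemes to $A$. We prove that statement by applying Stokes' theorem on a conormal variety. The integration by parts is modelled on Mok's approach to sections of Kuga families \cite{Mok}. For families of curves, closely related rigidity results are due to M\"oller \cite{Mol} and Viehweg--Zuo \cite{VZ06} and, over locally symmetric varieties of higher rank, to Farb--Masur \cite{FM}. Our argument applies to fibres of any dimension.

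\subsection*{Structure of this paper}

Section~\ref{sec:alb} proves the fibrewise criterion and deduces Theorem~\ref{theo:A}, treating $0$-motives and $1$-motives in parallel. Section~\ref{sec:smooth} constructs the Kuga families, studies smooth families mapping to them (Proposition~\ref{prop:rigid}) and proves Theorem~\ref{theo:B}. The two sections are independent.

\section*{Background, conventions and notations}
\addcontentsline{toc}{section}{Background, conventions and notations}

Schemes are non-empty, noetherian and finite-dimensional. We use the six operations on $\DA(-)=\DA^{\text{\'et}}(-,\BQ)$ \cite{Ayo14} and the Betti realisation \cite{Ayo10}. A subscript $c$ denotes compact objects. A function on $S$ is \emph{constructible} if every irreducible closed subset has a dense open subset on which the function is constant.

For $f:X\to S$ smooth, put $M_S(X)=f_\sharp\BQ_X$. The localising subcategory generated by the $f_*\BQ_X$ with $f$ proper is $\DA^\coh(S)$. Requiring relative dimension at most $n$ gives $\DA^n(S)$, and requiring smoothness as well gives $\DA^n_\sgsm(S)$. The category $\DA_n^\sgsm(S)$ is generated by the $M_S(X)$ with $X$ smooth proper of relative dimension at most $n$. The category $\DA_n^\gsm(S)$ is generated by the $n$-motives in the thick subcategory generated by all $M_S(X)$ with $X$ smooth proper. If $f$ is smooth proper of relative dimension $d$, then $M_S(X)\simeq f_*\BQ_X(d)[2d]$ is dualisable with dual $f_*\BQ_X$.

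We say that $S$ \emph{admits resolution of singularities by alterations} if the conclusion of de Jong's theorem holds for all separated $S$-schemes of finite type. This is so for $S$ of finite type over a field or over $\BZ$.

We use the following results of \cite{PL}, numbered as in the arXiv version.

\begin{enumerate}[label={\upshape(F\arabic*)}]
\item\label{F1} (1.8, 1.10, 1.14, 1.18, 1.28.) The categories above are compactly generated by the given generators, and their compact objects are those which are compact in $\DA(S)$. The categories $\DA_{\homo}$ and $\DA_n$, and their compact parts, are stable under pullbacks and under $e_!$ for $e$ an immersion. We have $\DA_n(S)(1)\subset \DA_{n+1}(S)$ and $\DA_n(S)=\DA^n(S)(n)$.

\item\label{F2} (1.12.) Pullbacks preserve $\DA^\coh$. If $S$ admits resolution of singularities by alterations, so do $e_*$ and $e^!$ for every immersion $e$ into $S$.

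\item\label{F3} (1.19, 1.23, 1.25.) The categories $\DA_\homo$, $\DA^\coh$, $\DA_n$ and $\DA^n$ do not change when $S$ is replaced by $S_{\rm red}$. Their compact objects over a generic point of $S$ spread out to an open neighbourhood, as do morphisms and equalities of morphisms. A compact motive belongs to one of these categories if and only if its restrictions to all points do.

\item\label{F4} (1.26 and its proof.) Over a field $k$, the categories $\DA_\homo(k)$ and $\DA^\coh(k)$ are generated by motives of smooth projective varieties. Duality exchanges $\DA_{\homo,c}(k)$ with $\DA^\coh_c(k)$, and $\DA_{n,c}(k)$ with $\DA^n_c(k)$.

\item\label{F5} (3.1, 3.7, 3.9.) The inclusion $\DA^n(S)\subset\DA^\coh(S)$ has a right adjoint $\omega^n$. For $f$ smooth proper, $\omega^0f_*\BQ_X$ is the motive of the finite \'etale scheme $\pi_0(X/S)$. For $M$ homological and $P$ cohomological, $\Hom(M,\omega^0P)\simeq\Hom(M,P)$.

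\item\label{F6} (2.35--2.39, 2.54, 2.57, 2.59, 2.64, 3.15.) Let $S$ be regular excellent and let $f:X\to S$ be smooth, projective and Pic-smooth. The last condition is stable under base change. It holds over a dense open subset of $S$, and it is automatic over fields and over $\BQ$-schemes. There is a dualisable motive $\Pi(X/S)\in\DA^1_c(S)$ and a morphism
\[\Theta_f:\Pi(X/S)=\Sigma^\infty \mathrm{P}(X/S)(-1)[-2]\longrightarrow f_*\BQ_X\]
identifying it with $\omega^1f_*\BQ_X$. The Picard complex $\mathrm P(X/S)$ is an iterated extension of the rationalisations of
\begin{itemize}
\item $T[1]$, with $T$ the Weil restriction of $\mathbb G_m$ from $\pi_0(X/S)$;
\item the abelian scheme $\Pic^{0,\rm red}_{X/S}$;
\item a lattice with finite monodromy, whose geometric generic fibre is rationally $\NS(X_{\bar\eta})$.
\end{itemize}
For $h:S'\to S$ there is a map $b_h:h^*\Pi(X/S)\to\Pi(X_{S'}/S')$ compatible with $\Theta$. It is invertible if $h$ is smooth.
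\end{enumerate}

Finally, let $A\to S$ be an abelian scheme. Then $\Sigma^\infty A_\BQ$ is a compact $1$-motive \cite[2.15]{PL} and a direct factor of $M_S(A)$. Its realisations are the first homology of the fibres, placed in homological degree one \cite[Theorem 3.3 and \S5]{AHPL}.

\section{The Albanese functor over a base}\label{sec:alb}

In this section $S$ is excellent and admits resolution of singularities by alterations, and $n\in\{0,1\}$.

\subsection{Definitions}

\begin{defi}
A motive $M\in\DA_\homo(S)$ is \emph{$n$-null} if $\Hom(M,N)=0$ for all $N\in\DA_n(S)$. A morphism $M\to A$ is \emph{$n$-universal} if $A\in\DA_n(S)$ and its cone is $n$-null.
\end{defi}

Thus $1$-universal maps are Albanese maps. The inclusion $\DA_n(S)\subset\DA_\homo(S)$ has a left adjoint exactly when every homological motive has an $n$-universal map. For compact $M$, nullity can be tested on compact $N$.

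\begin{lemma}\label{lem:formal}
The objects of $\DA_\homo(S)$ having an $n$-universal map form a localising subcategory. If $M\to A$ is $n$-universal and $M$ is compact, then $A$ is compact.
\end{lemma}
\begin{proof}
The $n$-null motives and the $n$-motives form two localising subcategories, with no non-zero morphisms from the first to the second. The objects $M$ fitting in a triangle $C\to M\to A$, with $C$ in the first and $A$ in the second, therefore form a triangulated subcategory. It is stable under sums.

If $M$ is compact, then $\Hom(A,-)\simeq\Hom(M,-)$ commutes with sums on $\DA_n(S)$. We conclude by \ref{F1}.
\end{proof}

\subsection{A fibrewise criterion}

Nullity is clearly preserved by restriction to closed subschemes. Restriction along an open immersion $j$ is less obvious, because $j_*$ does not preserve $n$-motives. We get around this by showing that null motives are orthogonal to a much larger category.

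\begin{lemma}\label{lem:field}
Let $k$ be a field and $M\in\DA_{\homo,c}(k)$.
\begin{enumerate}
\item A morphism $M\to A$ with $A\in\DA_{n,c}(k)$ is $n$-universal if and only if its dual identifies $A^\vee$ with $\omega^n(M^\vee)$.
\item If $M$ is $n$-null, then $\Hom(M,P(n))=0$ for all $P\in\DA^\coh(k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both conditions in (i) can be tested against compact objects, and duality exchanges them by \ref{F4}.

For $n=0$, statement (ii) follows from \ref{F5}. Let $n=1$. Since $M$ is compact, we may assume by \ref{F4} that $P$ is a shift of $f_*\BQ_Y$, with $f:Y\to\Spec k$ smooth projective. Let $C$ be the cone of $\Theta_f$. For $h:T\to\Spec k$ smooth, $h^*C$ is the cone of $\Theta_{f_T}$, so $\omega^1h^*C=0$ by \ref{F6}. As $\BQ_T(-1)\in\DA^1(T)$, we get
\[\Hom(M_k(T),C(1)[i])=\Hom(\BQ_T(-1),h^*C[i])=0\qquad(i\in\BZ).\]
Hence $C(1)$ is right orthogonal to every homological motive, and
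\[\Hom(M,f_*\BQ_Y(1)[i])\simeq\Hom(M,\Pi(Y/k)(1)[i]).\]
The last group vanishes, because $\Pi(Y/k)(1)\in\DA_1(k)$.
\end{proof}

\begin{prop}\label{prop:null}
For $M\in\DA_{\homo,c}(S)$, the following are equivalent.
\begin{enumerate}
\item The motive $M$ is $n$-null.
\item For every $s\in S$, the motive $s^*M$ is $n$-null.
\item We have $\Hom(M,P(n))=0$ for every $P\in\DA^\coh(S)$.
\end{enumerate}
\end{prop}
\begin{proof}
Condition (iii) implies (i), since $\DA_n(S)=\DA^n(S)(n)$.

We show that (ii) implies (iii) by noetherian induction. We may assume $S$ reduced and, as $M$ is compact, $P$ compact. Let $\phi:M\to P(n)$. By Lemma~\ref{lem:field}, it vanishes at a generic point of $S$. By \ref{F3}, it vanishes on a non-empty open subscheme. Let $i$ be the complementary closed immersion. By colocalisation, $\phi$ comes from
\[\Hom(M,i_*i^!P(n))=\Hom(i^*M,(i^!P)(n)).\]
The motive $i^!P$ is cohomological by \ref{F2}, so this group vanishes by induction.

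We now show that (i) implies (ii), again by noetherian induction. For any closed immersion $i$, the motive $i^*M$ is $n$-null, because $i_*$ preserves $n$-motives. We may therefore assume that $S$ is integral with generic point $\eta$, and that $s^*M$ is $n$-null for all $s\neq\eta$.

By \ref{F3}, a morphism from $\eta^*M$ to a compact $n$-motive extends to a morphism $j^*M\to N$, where $j:U\to S$ is a dense open immersion and $N\in\DA_{n,c}(U)$. It thus suffices to show that $\Hom(M,j_*N)=0$. Let $i$ be the complement of $j$ and consider the triangle
\[j_!N\longrightarrow j_*N\longrightarrow i_*i^*j_*N\stackrel{+}{\longrightarrow}.\]
Its first term is an $n$-motive, so $\Hom(M,j_!N)=0$. By \ref{F1} and \ref{F2}, the motive $(i^*j_*N)(-n)$ is cohomological. Since $i^*M$ satisfies (ii), the previous step gives $\Hom(i^*M,i^*j_*N)=0$. Hence $\Hom(M,j_*N)=0$.
\end{proof}

\begin{cor}\label{cor:fibrewise}
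Let $M\in\DA_{\homo,c}(S)$.
\begin{enumerate}
\item A morphism $u:M\to A$ with $A\in\DA_{n,c}(S)$ is $n$-universal if and only if $s^*u$ is $n$-universal for all $s\in S$.
\item If $M$ has an $n$-universal map, so does its restriction to any subscheme.
\item Suppose that every integral closed subscheme of $S$ has a dense open subscheme over which $M$ has an $n$-universal map. Then $M$ has one over $S$.
\end{enumerate}
\end{cor}
\begin{proof}
For (i), apply Proposition~\ref{prop:null} to the cone of $u$. By (i), Lemma~\ref{lem:formal} and \ref{F1}, the functors $e^*$ and $e_!$ preserve $n$-universal maps with compact source, for any immersion $e$. This gives (ii). Statement (iii) follows by noetherian induction from Lemma~\ref{lem:formal} and the triangle $j_!j^*M\to M\to i_*i^*M$.
\end{proof}

\subsection{Smooth projective morphisms}

For $X\to S$ smooth projective, let $\rho_X(s)$ be the rank of $\NS(X_{\bar s})$.

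\begin{theo}\label{theo:picard}
Let $f:X\to S$ be smooth projective.
\begin{enumerate}
\item The morphism $M_S(X)\to M_S(\pi_0(X/S))$ is $0$-universal.
\item The motive $M_S(X)$ has an Albanese map if and only if $\rho_X$ is constructible.
\end{enumerate}
\end{theo}
\begin{proof}
The formation of $\pi_0(X/S)$ commutes with base change. So (i) follows from Corollary~\ref{cor:fibrewise}, Lemma~\ref{lem:field} and \ref{F5}.

Let $M_S(X)\to A$ be an Albanese map. Then $A$ is compact, and $(s^*A)^\vee\simeq\Pi(X_s/s)$ for every $s$, by Corollary~\ref{cor:fibrewise}, Lemma~\ref{lem:field} and \ref{F6}. Write $\chi$ for the trace of the identity of a dualisable motive. Over a field it is the Euler characteristic of an $\ell$-adic realisation. The three pieces of the Picard complex give
\[\chi(s^*A)=b_0(X_{\bar s})-b_1(X_{\bar s})+\rho_X(s).\]
The two Betti numbers are locally constant. By \ref{F3} and \ref{F4}, every integral closed subscheme has a dense open subscheme $U$ over which $A$ is dualisable. On $U$, the function $\chi(s^*A)$ takes the constant value $\chi(A|_U)\in\End(\BQ_U)=\BQ$. Hence $\rho_X$ is constructible.

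Conversely, assume $\rho_X$ constructible. By Corollary~\ref{cor:fibrewise}(iii), we may assume that $S$ is integral and regular, that $f$ is Pic-smooth and that $\rho_X$ is constant. Let
\[u:M_S(X)\longrightarrow \Pi(X/S)^\vee\]
be the dual of $\Theta_f$. Its target is a compact $1$-motive by \ref{F3} and \ref{F4}. By Corollary~\ref{cor:fibrewise}(i) and Lemma~\ref{lem:field}(i), it suffices to show that
\[b_s:s^*\Pi(X/S)\longrightarrow\Pi(X_s/s)\]
is invertible for all $s$.

This map is induced by restriction of units and of line bundles, so it respects the three pieces in \ref{F6}. These pieces are smooth group schemes, for which pullback of motives is computed by base change \cite[2.6]{PL}. The torus commutes with base change because $\pi_0(X/S)$ does, and so does the abelian scheme \cite[2.42]{PL}. On the lattices, $b_s$ induces the specialisation map
\[\NS(X_{\bar\eta})\otimes\BQ\longrightarrow\NS(X_{\bar s})\otimes\BQ.\]
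Both sides embed compatibly in $H^2(X_{\bar\eta},\BQ_\ell(1))\simeq H^2(X_{\bar s},\BQ_\ell(1))$, for $\ell$ invertible at $s$, so this map is injective (see also \cite[Proposition 3.6]{MP}). It is bijective because $\rho_X$ is constant.
\end{proof}

\subsection{Existence of the adjoints}

\begin{theo}\label{theo:adjoints}\leavevmode
\begin{enumerate}
\item The inclusion $\DA_0(S)\subset\DA_\homo(S)$ has a left adjoint, which preserves compact objects.
\item The inclusion $\DA_1(S)\subset\DA_\homo(S)$ has a left adjoint if and only if $\rho_X$ is constructible for every smooth projective scheme $X$ over an integral subscheme of $S$. This holds when $S$ has finitely many points.
\item Let $S$ be of finite type over a field or over $\BZ$, with $\dim S>0$. Then some compact $2$-motive over $S$ has no Albanese map. In particular, neither $\DA_1(S)\subset\DA_\homo(S)$ nor $\DA_{1,c}(S)\subset\DA_{\homo,c}(S)$ has a left adjoint.
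\end{enumerate}
\end{theo}
\begin{proof}
By Lemma~\ref{lem:formal}, the left adjoint exists as soon as every compact homological motive $M$ has an $n$-universal map, and it then preserves compact objects. By \ref{F3} and \ref{F4}, every integral closed subscheme has a dense open subscheme $U$ such that $M|_U$ lies in the thick subcategory generated by motives of smooth projective $U$-schemes. Theorem~\ref{theo:picard} and Corollary~\ref{cor:fibrewise}(iii) now give (i) and the sufficiency in (ii).

For the necessity, let $e:T\to S$ be an integral subscheme and let $X\to T$ be smooth projective. If $e_!M_T(X)$ has an Albanese map, so does its restriction $M_T(X)$, and $\rho_X$ is constructible. Finally, on a scheme with finitely many points every function is constructible.

For (iii), let $T$ be an integral affine open subscheme of $S_{\rm red}$ of positive dimension. By the last paragraph it suffices to find, after shrinking $T$, an elliptic curve $E\to T$ for which
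\[\rho_{E\times_T E}(t)=2+\operatorname{rank}\End(E_{\bar t})\]
is not constructible. If $S$ is given over a field, let $k$ be that field. Otherwise let $k$ be the prime subfield of the function field of $T$.

Suppose that the function field of $T$ contains an element $\lambda$ transcendental over $k$. After shrinking $T$, there is an elliptic curve $E\to T$ with $j$-invariant $\lambda$. The Picard number at the generic point is $3$. There are infinitely many $j$-invariants in $\bar k$ with endomorphism ring larger than $\BZ$: the singular moduli in characteristic $0$, and the elements of $\overline{\mathbb F}_p$ in characteristic $p$. The image under $\lambda$ of a non-empty open subset of $T_k$ misses only finitely many points of $\mathbb A^1_k$. So the Picard number is at least $4$ on a dense subset of $T$.

In the remaining case, we may assume $T$ open in the spectrum of the ring of integers of a number field, with $2$ invertible. Take $E:y^2=x^3-x$. The Picard number is $4$ at the generic point. It is $6$ at the infinitely many points of residue characteristic $p\equiv3\pmod 4$, where $E$ is supersingular.
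\end{proof}

\section{Geometrically smooth motives}\label{sec:smooth}

In this section all varieties are complex.

\subsection{Kuga families}

Let $\FH$ be the upper half plane, let $\Gamma\subset\SL_2(\BR)$ be a torsion-free cocompact lattice, and put $B=\Gamma\backslash\FH$. Let $U$ be a Euclidean space of dimension $g>0$ with an orthogonal representation $\varrho$ of $\Gamma$. We extend the scalar product $\langle\,,\rangle$ \emph{bilinearly} to $U_\BC$. An element $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $\Gamma$ acts on $U^2$ and on $\FH\times U_\BC$ by
\[\gamma(u,v)=\varrho(\gamma)(au-bv,\,-cu+dv),\qquad \gamma(\tau,z)=\Big(\frac{a\tau+b}{c\tau+d},\frac{\varrho(\gamma)z}{c\tau+d}\Big).\]
The diffeomorphism $\FH\times U^2\to\FH\times U_\BC$ given by $z=u+\tau v$ is equivariant.

Let $\Lambda\subset U^2$ be a $\Gamma$-stable lattice on which the form $\langle u,v'\rangle-\langle v,u'\rangle$ is integral. Then
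\[A=(\Lambda\rtimes\Gamma)\backslash(\FH\times U_\BC)\]
is a polarised family of complex tori over the projective curve $B$, hence an abelian scheme. We call it a \emph{Kuga family}. Its homology local system $V=\Lambda\otimes\BQ$ is self-dual and has infinite monodromy.

\begin{defi}
A Kuga family is \emph{simple} if $V$ is irreducible under every subgroup of finite index of $\Gamma$, and all but countably many fibres of $A\to B$ are simple abelian varieties.
\end{defi}

This property is preserved by connected finite \'etale base change. The following construction goes back to \cite{Mum}; see also \cite{VZ04}.

\begin{lemma}\label{lem:exist}
There are simple Kuga families of arbitrarily large relative dimension.
\end{lemma}
\begin{proof}
Let $F$ be a totally real field of degree $r\geq2$, and let $D$ be a quaternion algebra over $F$ which is split at exactly one real place. Put $G=\mathrm{Res}_{F/\BQ}\SL_1(D)$, so that $G(\BR)=\SL_2(\BR)\times\mathrm{SU}(2)^{r-1}$. The external tensor product $W$ of the standard representations of the $r$ factors of $G_\BC$ has Galois-invariant highest weight. So there is an irreducible $\BQ$-representation $V$ of $G$ such that $V_\BC$ is a sum of copies of $W$.

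We can write $V_\BR=\BR^2\otimes U$, where $U$ is a real representation of $\mathrm{SU}(2)^{r-1}$ of dimension $g\geq2^{r-1}$. Invariant alternating forms on $V_\BR$ correspond to invariant symmetric forms on $U$. The positive definite ones form a non-empty open cone, so one of them corresponds to a rational form on $V$. Choose a lattice $\Lambda\subset V$ on which this form is integral, and a torsion-free arithmetic subgroup $\Gamma\subset G(\BQ)$ preserving $\Lambda$. Since $D$ is a division algebra, $\Gamma$ projects isomorphically onto a cocompact lattice of $\SL_2(\BR)$. We obtain a Kuga family.

Subgroups of finite index of $\Gamma$ are Zariski dense in $G$ \cite{Bor}, so they act irreducibly on $V$. Let $0\neq V'\subsetneq V$ be a $\BQ$-subspace. The set of $\tau\in\FH$ at which $V'$ is a Hodge substructure is complex analytic. Suppose it is all of $\FH$. The complex structures attached to the points of $\FH$ generate $\SL_2(\BR)$, so the stabiliser of $V'$ in $G$ contains the first factor. Being defined over $\BQ$, this stabiliser is all of $G$, a contradiction. The set is therefore discrete. As there are countably many $V'$, the family is simple.
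\end{proof}

\subsection{Smooth families mapping to a Kuga family}

We need a classical property of conormal varieties (compare \cite{FK}), and include its proof.

\begin{lemma}\label{lem:gauss}
Let $A_0=U_\BC/\Lambda_0$ be a simple abelian variety and $Z\subsetneq A_0$ an irreducible closed subvariety. The set of $\xi\in U_\BC$ such that $\langle\xi,dz\rangle$ vanishes on the tangent space at some smooth point of $Z$ is dense in $U_\BC$.
\end{lemma}
\begin{proof}
Let $C\subset A_0\times U_\BC$ be the closure of the conormal bundle of the smooth locus of $Z$. It is irreducible of dimension $g$. The form $\langle\xi,dz\rangle$ vanishes on it, and hence so does $\sum d\xi_i\wedge dz_i$.

Suppose that its image $\Sigma\subset U_\BC$ has codimension $e>0$. A component $F$ of a general fibre $C_\xi$ is a closed subvariety of $Z$ of dimension $e$. The vanishing of the $2$-form shows that its general tangent spaces lie in the fixed $e$-dimensional space $(T_\xi\Sigma)^\perp$. So $F$ is a translate of an abelian subvariety of dimension $e$. Since $0<e<g$, this contradicts simplicity.
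\end{proof}

\begin{prop}\label{prop:rigid}
Let $A\to B$ be a simple Kuga family. Let $f:X\to B$ be smooth and proper with $X$ connected, and let $a:X\to A$ be a $B$-morphism. Then $a(X)$ is either a curve or the whole of $A$.
\end{prop}
\begin{proof}
Write $\dim a(X)=d+1$, and suppose that $0<d<g$.

\smallskip\noindent\textit{Step 1: a conormal variety.}
Let $\CP=\Gamma\backslash(\FH\times\BP(U_\BC))$ be the bundle over $B$ of lines of relative invariant $1$-forms $\langle\xi,dz\rangle$. It is a projective variety of dimension $g$. Since $\varrho$ is orthogonal, the Fubini--Study form of $\BP(U_\BC)$ descends to a closed semipositive $(1,1)$-form $\omega$ on $\CP$.

Let $X^\circ\subset X$ be the dense open subset on which the differential of $a$ along the fibres of $f$ has its maximal rank $d$. Consider the following closed condition on a point $(x,[\xi])$ of $X\times_B\CP$:
\begin{equation}\label{eq:conormal}
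a^*\langle\xi,dz\rangle\ \text{ vanishes on }\ T_x(X/B).
\end{equation}
Over $X^\circ$ it defines a $\BP^{g-d-1}$-bundle. Let $I$ be a smooth projective variety with a birational morphism to the closure of this bundle. Then $I\to a(X)$ is surjective. So is $I\to\CP$, by Lemma~\ref{lem:gauss} applied in a very general fibre.

All fibres of these two maps have dimension at least $\dim I-g$. Cutting $I$ by that many general hyperplanes, we get a smooth connected projective variety $Y$ of dimension $g$ which surjects onto both $\CP$ and $a(X)$. Condition \eqref{eq:conormal} holds at every point of $Y$.

\smallskip\noindent\textit{Step 2: a global $1$-form on $Y$.}
On $\FH\times U_\BC$, put $y=\Ima\tau$ and write $z=u+\tau v$ with $u,v\in U$. Consider the $U_\BC$-valued $(1,0)$-form
\[Dz=dz-v\,d\tau=du+\tau\,dv.\]
It is invariant under $\Lambda$. If $J=J(\gamma,\tau)$ denotes the automorphy factor of $\gamma\in\Gamma$, then $\gamma^*Dz=J^{-1}\varrho(\gamma)Dz$ and $\gamma^*d\tau=J^{-2}d\tau$. From $Dz-\overline{Dz}=2iy\,dv$ and $d(Dz)=d\tau\wedge dv$, we get
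\begin{equation}\label{eq:dbar}
\bar\partial v=-\frac{\overline{Dz}}{2iy},\qquad \bar\partial(Dz)=\frac{\overline{Dz}\wedge d\tau}{2iy}.
\end{equation}

Locally, choose a holomorphic lift $(\tau,z)$ of $a$ on $X$, and a holomorphic lift $\xi$ of $[\xi]$ on $Y$. Define two $(1,0)$-forms on $Y$ by
\[\alpha=\langle\xi,Dz\rangle,\qquad\beta=\langle\bar\xi,Dz\rangle.\]
Since $f$ is smooth, near \emph{every} point of $X$ there is a holomorphic vector field $\theta$ with $d\tau(\theta)=1$. By \eqref{eq:conormal}, for each point of $Y$ with image $x\in X$, we have in $T^*_xX$ the equality
\[\langle\xi,Dz\rangle=\varphi\,d\tau,\qquad\text{where }\ \varphi=\langle\xi,\theta z\rangle-\langle\xi,v\rangle.\]
This equality determines $\varphi$. The function $\varphi$ is smooth on $Y$, its first term is holomorphic, and $\alpha=\varphi\,d\tau$ on $Y$. Put
\[\Psi=\frac{\varphi\,\beta}{|\xi|^2}.\]
Rescaling $\xi$ by a function $\mu$ multiplies $\varphi$ by $\mu$ and $\beta$ by $\bar\mu$. Translations by $\Lambda$ change neither. The action of $\gamma$, which replaces $\xi$ by $\varrho(\gamma)\xi$, multiplies $\varphi$ by $J$ and $\beta$ by $J^{-1}$. So $\Psi$ is a global smooth $(1,0)$-form on $Y$.

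\smallskip\noindent\textit{Step 3: Stokes' theorem.}
Normalise $\xi$ locally so that one of its coordinates is $1$. Then $d\bar\xi_k\wedge\omega^{g-1}=0$ for all $k$. Modulo the forms $d\bar\xi_k$, formulas \eqref{eq:dbar} give
\[\bar\partial\varphi=\frac{\bar\beta}{2iy},\qquad\bar\partial\beta\equiv\frac{\bar\alpha\wedge d\tau}{2iy}.\]
Using $\alpha=\varphi\,d\tau$ and the fact that $\Psi\wedge\omega^{g-1}$ has type $(g,g-1)$, we find
\[d(\Psi\wedge\omega^{g-1})=\bar\partial\Psi\wedge\omega^{g-1}=\frac{i\,(\alpha\wedge\bar\alpha+\beta\wedge\bar\beta)}{2y\,|\xi|^2}\wedge\omega^{g-1}.\]
The right-hand side is a sum of two semipositive forms, and its integral over the compact manifold $Y$ is zero. Hence
\begin{equation}\label{eq:vanish}
\alpha\wedge\bar\alpha\wedge\omega^{g-1}=\beta\wedge\bar\beta\wedge\omega^{g-1}=0.
\end{equation}

\smallskip\noindent\textit{Step 4: conclusion.}
The map $Y\to\CP$ is a local isomorphism near a general point. There, $z$ is a holomorphic function of $(\tau,[\xi])$. We regard it as a function of $(\tau,\xi)$ on a polydisc in $\FH\times U_\BC$, and put $p=\partial z/\partial\tau$. Equation \eqref{eq:vanish} says that $\alpha$ and $\beta$ vanish on $\partial/\partial\tau$, that is,
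\begin{equation}\label{eq:final}
\langle\xi,p-v\rangle=0,\qquad\langle\bar\xi,p-v\rangle=0.
\end{equation}
Since $v$ is real, this gives $\langle\bar\xi,p\rangle=\overline{\langle\xi,p\rangle}$, and the right-hand side is antiholomorphic. Applying $\partial/\partial\bar\xi_k$ shows that the holomorphic function $p_k$ is antiholomorphic. So $p$ is constant, and the same identity then shows that it is real.

We can thus write $z=\tau p+q(\xi)$ with $q$ holomorphic, and then $v-p=(\Ima q)/y$. The first equation in \eqref{eq:final} becomes $\langle\xi,\bar q\rangle=\langle\xi,q\rangle$. Applying $\partial/\partial\xi_k$ shows that $\bar q_k$ is holomorphic, so $q$ is constant too.

The map $Y\to A$ therefore has rank one on a non-empty open set, and its image is a curve. But this image is $a(X)$, of dimension $d+1\geq2$, a contradiction.
\end{proof}

\begin{cor}\label{cor:dim}
Let $A\to B$ be a simple Kuga family and let $f:X\to B$ be smooth proper of relative dimension at most $n$. If $V$ is a subquotient of $R^1f_*\BQ$, then $n\geq g$.
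\end{cor}
\begin{proof}
We may assume $X$ connected. Over a dense open subset of $B$, the local system $R^1f_*\BQ$ comes from an abelian scheme, so it is semisimple \cite[4.2.6]{Del}. Hence $\Hom(V,R^1f_*\BQ)\neq0$. By adjunction, we may replace $B$ by $\pi_0(X/B)$ and assume that $f$ has connected fibres.

Put $K=\BC(B)$. Over a dense open subset $B^\circ$, the Albanese variety of $X_K$ extends to an abelian scheme $A'$ whose homology local system $H$ is dual to $R^1f_*\BQ$. Since $V$ is self-dual, $\Hom(H,V)\neq 0$.

By the theorem of the fixed part \cite[4.1.2]{Del}, the space $\Hom(H,V)$ carries a Hodge structure with types among $(-1,1)$, $(0,0)$ and $(1,-1)$. Take an element of type $(-1,1)$ or $(1,-1)$. Its image is a flat subbundle of $V_\BC$ contained everywhere in one of the two Hodge summands. That summand has the form $L_\tau\otimes U_\BC$, where the lines $L_\tau\subset\BC^2$ are distinct for distinct $\tau$. So the image is zero.

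Every morphism $H\to V$ is therefore a morphism of variations of Hodge structure, and we get a non-zero homomorphism $A'\to A|_{B^\circ}$ \cite[4.4.3]{Del}. A zero-cycle of positive degree on $X_K$ defines a morphism $X_K\to A'_K$ which is bijective on rational first homology. The composite $X_K\to A_K$ is thus not constant. By the N\'eron property of abelian schemes \cite[1.2/8]{BLR}, it extends to a $B$-morphism $X\to A$. This morphism is surjective by Proposition~\ref{prop:rigid}, so $n\geq g$.
\end{proof}

\subsection{Application to motives}

The Betti realisation does not see Tate twists, so it cannot tell in which degree of a family a given local system occurs. The Picard functor supplies this information.

\begin{lemma}\label{lem:constituents}
Let $B$ be a smooth connected curve and $N\in\DA^1_c(B)\cap\DA^n_\sgsm(B)$. The cohomology sheaves of the Betti realisation of $N$ are local systems. Each of their irreducible subquotients with infinite monodromy is a subquotient of $R^1f_*\BQ$, for some smooth proper $f:X\to B$ of relative dimension at most $n$.
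\end{lemma}
\begin{proof}
By \ref{F1}, $N$ lies in the thick subcategory generated by finitely many motives $f_{i*}\BQ$, with $f_i:X_i\to B$ smooth proper of relative dimension at most $n$. This gives the first assertion.

Apply Chow's lemma and resolution of singularities to the generic fibres. Over a dense open subset $B^\circ$, we get smooth projective morphisms $f'_i:X'_i\to B^\circ$ and fibrewise birational morphisms $X'_i\to X_i|_{B^\circ}$. Over $B^\circ$, the motive $f_{i*}\BQ$ is then a direct factor of $f'_{i*}\BQ$, and $R^1f_{i*}\BQ\simeq R^1f'_{i*}\BQ$.

The triangulated functor $\omega^1$ on $B^\circ$ fixes $N|_{B^\circ}$. By \ref{F6}, this motive therefore lies in the thick subcategory generated by the $\Pi(X'_i/B^\circ)$. In the Picard complex, the torus and the lattice realise to local systems with finite monodromy, and the abelian scheme realises to $R^1f'_{i*}\BQ$. This proves the second assertion over $B^\circ$. It holds over $B$ because $\pi_1(B^\circ)\to\pi_1(B)$ is surjective.
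\end{proof}

\begin{theo}\label{theo:sgsm}
Let $A\to B$ be a simple Kuga family of relative dimension $g$, and put $M=\Sigma^\infty A_\BQ$.
\begin{enumerate}
\item We have $M\in\DA_n^\sgsm(B)$ if and only if $n\geq g$.
\item For $1\leq n<g$, the compact motive $M(n-1)$ lies in $\DA_n^\gsm(B)$ but not in $\DA_n^\sgsm(B)$.
\end{enumerate}
\end{theo}
\begin{proof}
The motive $M$ is a direct factor of $M_B(A)$, so it is dualisable and lies in $\DA_g^\sgsm(B)$. Suppose that $M\in\DA_n^\sgsm(B)$. Being compact, it lies in the thick subcategory generated by the $M_B(X)$ with $X$ smooth proper of relative dimension at most $n$. Hence $M^\vee\in\DA^n_\sgsm(B)$. We also have $M^\vee\in\DA^1_c(B)$, by \ref{F3} and \ref{F4}. The Betti realisation of $M^\vee$ is a shift of $V$, which is irreducible with infinite monodromy. Lemma~\ref{lem:constituents} and Corollary~\ref{cor:dim} give $n\geq g$. This proves (i).

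The motive $M(n-1)$ is an $n$-motive by \ref{F1}. Up to a shift, it is a direct factor of $M_B(A\times\BP^{n-1})$. It therefore lies in $\DA_n^\gsm(B)$.

Let $f:X\to B$ be smooth proper of relative dimension $d\leq n$. Up to a shift, the motive $M_B(X)(-n)\simeq f_*\BQ_X(d-n)[2d]$ is a direct factor of the cohomological motive of $X\times\BP^{n-d}$. Hence
\[\DA_n^\sgsm(B)(-n)\subset\DA^n_\sgsm(B).\]
If $M(n-1)$ were in $\DA_n^\sgsm(B)$, then $M(-1)$ would lie in $\DA^1_c(B)\cap\DA^n_\sgsm(B)$. Its Betti realisation is again a shift of $V$. Lemma~\ref{lem:constituents} and Corollary~\ref{cor:dim} would then give $n\geq g$. This proves (ii).
\end{proof}

\end{document}
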